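\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Sb{\mathbb{S}}
\def\Hb{\mathbb{H}}
\def\A{\mathbb{A}}
\def\X{\mathbb{X}}
\def\W{\mathbb{W}}
\def\Uc{\mathcal{U}}
\def\eps{\varepsilon}
\def\trans{^{\intercal}}

\begin{document}

\title{A short proof of the BSDE representation\\ of strong-viscosity solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cosso and Russo proved that every strong-viscosity supersolution of a semilinear parabolic PDE is represented by a supersolution of a backward stochastic differential equation (BSDE). We give an elementary proof of this theorem under its original hypotheses. One application of It\^o's formula to the function $\sqrt{\eps^2+y^2}$ shows that the martingale integrands of the approximating BSDEs form a Cauchy sequence in measure, and we can then pass to the limit term by term. The same argument proves the limit theorem for BSDEs behind the original proof, under weaker assumptions. As a complement, we treat existence and uniqueness for the path-dependent heat equation.
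\end{abstract}

\noindent{\bf Key words:} strong-viscosity solutions; supersolutions of BSDEs; convergence in measure; path-dependent PDEs.

\medskip
\noindent{\bf 2020 Math Subject Classification:} 35D40; 35K58; 60H10; 60H30.

\section{Introduction}

Strong-viscosity solutions were introduced by Cosso and Russo \cite{CR14}, in connection with the functional It\^o calculus of Dupire \cite{Du} and Cont and Fourni\'e \cite{CF}. A strong-viscosity supersolution is a pointwise limit of classical supersolutions of perturbed equations. The theorem that \cite{CR14} singles out as a main result (Theorem 3.6 there, Theorem \ref{T:Main} below) says that such a function, evaluated along the underlying diffusion, is a supersolution of the associated BSDE. Comparison and uniqueness follow from it. The approximations give BSDE supersolutions $(Y^n,Z^n,K^n)$, but the definition only makes $Y^n$ converge. The difficulty is that the generator is nonlinear in $Z^n$, so that weak convergence of $Z^n$ is not enough.

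The proof in \cite{CR14}, like that in the later article \cite{CR19}, rests on a limit theorem modelled on the one of Peng \cite{Pe}. In \cite{CR14} one first extracts weak limits and constructs a limit equation with an unidentified drift, using the predictable section theorem and martingale representation. One then compares $Y^n$ with its limit. This second part uses the Meyer--It\^o formula, uniform integrability with respect to $dK\otimes d\P$, and Egorov's theorem. Two other routes can be assembled from the literature. The first appeals to the nonlinear Doob--Meyer decomposition, whose proofs in turn require Peng's limit theorem or reflected BSDEs, see \cite{Pe,BPT}. The second proves that $Y^n$ converges uniformly in time in $L^2$, and then uses stability estimates as in Barlow and Protter \cite{BP} or Bouchard, Possama\"i, Tan, and Zhou \cite[Theorem 2.2]{BPTZ}.

We need neither a preliminary limit equation nor uniform convergence. We compare two approximations with each other, through a smooth convex function with \emph{bounded derivative}. The finite variation terms then matter only through their expected total variation, and It\^o's formula gives at once
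\begin{equation}\label{E:Key}
\E\int_t^T 1_{\{|Y^n_s-Y^k_s|\le\eps\}}\,|Z^n_s-Z^k_s|^2\,ds\ \le\ c\,\eps ,
\end{equation}
with $c$ independent of $n,k,\eps$. So $(Z^n)_n$ is Cauchy in measure as soon as $(Y^n)_n$ is. The generators then converge, and $K$ is defined by the limit equation. The a priori bound behind the constant $c$ also has a short proof, in which $K^n$ is discarded because of its sign.

These ingredients have precedents. Inequality \eqref{E:Key} is an integrated form of the classical bound on the expected local time of a semimartingale, see \cite[Chapter VI]{RY}. We use it as truncations are used by Boccardo and Murat \cite{BM} and B\'enilan et al.\ \cite{B6} to obtain convergence in measure of gradients in PDEs with measure or $L^1$ data. Estimating $Z^n$ on a set determined by the size of $Y^n-Y$ is already part of the proof in \cite{CR14}. The a priori bound is known, see \cite[Proposition A.1]{CR14} and \cite[Theorem 2.1]{BPTZ}, and our derivation borrows the running maximum device familiar from proofs of Doob's $L^2$ inequality. Our contribution is the observation that these elementary tools suffice.

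Section \ref{S:Main} states the representation theorem and deduces it from the results of Appendices \ref{A:Estimate} and \ref{A:Limit}. These three parts contain the entire proof, which uses only textbook stochastic calculus and no result of \cite{CR14}. Section \ref{S:Path} is a complement on path-dependent equations, where the wording of \cite{CR14} needs some adjustments. Appendix \ref{A:Comparison} recalls the comparison argument for BSDEs.

\section{Strong-viscosity solutions: the representation theorem}\label{S:Main}

\subsection{Notation and definitions}

Let $W$ be a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\mathcal F,\P)$, with its completed natural filtration. Given $0\le t\le T$, we write $\mu=ds\otimes d\P$ on $[t,T]\times\Omega$ and use the following spaces of predictable processes on $[t,T]$.
\begin{itemize}
\item $\Sb^2$: real c\`adl\`ag processes $Y$ with $\E\sup_s|Y_s|^2<\infty$.
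\item $\Hb^2$: $\R^d$-valued processes belonging to $L^2(\mu)$.
\item $\A^{+,2}$: nondecreasing processes $K\in\Sb^2$ with $K_t=0$.
\end{itemize}
A \emph{generator} is a real function $F(s,\omega,y,z)$, predictable in $(s,\omega)$, with
\[
|F(s,y,z)-F(s,y',z')|\le C(|y-y'|+|z-z'|).
\]
A triple $(Y,Z,K)\in\Sb^2\times\Hb^2\times\A^{+,2}$ is a \emph{BSDE supersolution} for $F$ if, $\P$-a.s.,
\begin{equation}\label{E:BSDE}
Y_s=Y_T+\int_s^TF(r,Y_r,Z_r)\,dr+K_T-K_s-\int_s^TZ_r\cdot dW_r,\qquad t\le s\le T.
\end{equation}
It is a \emph{BSDE subsolution} if \eqref{E:BSDE} holds with $-K$ in place of $K$.

For coefficients $b$ and $\sigma$ with values in $\R^d$ and $\R^{d\times d}$, consider the equation
\begin{equation}\label{E:PDE}
\mathcal Pu=0\ \text{ on }[0,T[\times\R^d,\qquad u(T,\cdot)=g,
\end{equation}
where
\[
\mathcal Pu:=-\partial_tu-b\cdot D_xu-\tfrac12\mathrm{tr}(\sigma\sigma\trans D^2_xu)-f(t,x,u,\sigma\trans D_xu).
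\]

\begin{Definition}[\cite{CR14}]\label{D:SV}
We call $u\colon[0,T]\times\R^d\to\R$ a \textbf{strong-viscosity supersolution} of \eqref{E:PDE} if $(u,g,f,b,\sigma)$ is the pointwise limit of a sequence $(u_n,g_n,f_n,b_n,\sigma_n)_n$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The sequence is equicontinuous on bounded sets and, with $C,m$ independent of $n$,
\begin{align*}
|b_n(t,x)-b_n(t,x')|+|\sigma_n(t,x)-\sigma_n(t,x')|&\le C|x-x'|,\\
|f_n(t,x,y,z)-f_n(t,x,y',z')|&\le C(|y-y'|+|z-z'|),\\
|b_n(t,0)|+|\sigma_n(t,0)|&\le C,\\
|u_n(t,x)|+|g_n(x)|+|f_n(t,x,0,0)|&\le C(1+|x|^m).
\end{align*}
\item[\rm(ii)] $u_n\in C^{1,2}([0,T[\times\R^d)\cap C([0,T]\times\R^d)$, $\mathcal P_nu_n\ge0$, and $u_n(T,\cdot)\ge g_n$. Here $\mathcal P_n$ is the operator built from $b_n,\sigma_n,f_n$.
\end{enumerate}
Reversing the two inequalities in {\rm(ii)} defines a \textbf{strong-viscosity subsolution}. A function which is both is a \textbf{generalized strong-viscosity solution}.
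\end{Definition}

The limits are continuous and inherit the bounds in (i), and the convergence is locally uniform. In particular, the equation $dX_s=b(s,X_s)ds+\sigma(s,X_s)dW_s$, $X_t=x$, has a unique solution $X^{t,x}$.

\subsection{Representation and comparison}

\begin{Theorem}\label{T:Main}
Let $u$ be a strong-viscosity supersolution $($resp.\ subsolution$)$ of \eqref{E:PDE}. Fix $(t,x)\in[0,T]\times\R^d$ and set $Y_s=u(s,X^{t,x}_s)$, so that $u(t,x)=Y_t$. Then $Y\in\Sb^2$, and there is a unique $(Z,K)\in\Hb^2\times\A^{+,2}$ such that $(Y,Z,K)$ is a BSDE supersolution $($resp.\ subsolution$)$ for $F(s,y,z)=f(s,X_s^{t,x},y,z)$.
\end{Theorem}

\begin{proof}
Replacing $u,g,f$ by $-u,-g,-f(\cdot,\cdot,-y,-z)$ exchanges the two cases, so let $u$ be a supersolution. We may assume $t<T$. Write $X=X^{t,x}$, and let $X^n$ be the corresponding diffusion with coefficients $b_n,\sigma_n$. By the usual moment bounds for Lipschitz equations \cite[Chapter 5]{KS}, $\sup_s|X^n_s|$ and $\sup_s|X_s|$ are bounded in every $L^p$, $p<\infty$, uniformly in $n$. It\^o's isometry, Gronwall's lemma, and dominated convergence give
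\[
\E|X^n_s-X_s|^2\le c\,\E\int_t^T\big(|b_n-b|^2+|\sigma_n-\sigma|^2\big)(r,X_r)\,dr\longrightarrow0 .
\]
Set $Y^n_s=u_n(s,X^n_s)$ and $F_n(s,y,z)=f_n(s,X^n_s,y,z)$. By locally uniform convergence, $Y^n_s\to Y_s$ and $F_n(s,y,z)\to F(s,y,z)$ in probability, for every $(s,y,z)$. By polynomial growth, the continuous process $Y$ belongs to $\Sb^2$ and
\[
\sup_n\E\Big[\sup_s|Y^n_s|^2+\int_t^T|F_n(s,0,0)|^2ds\Big]<\infty .
\]
Finally, It\^o's formula gives, for $s<T$,
\[
Y^n_s=Y^n_t-\int_t^sF_n(r,Y^n_r,Z^n_r)\,dr-K^n_s+\int_t^sZ^n_r\cdot dW_r,
\]
where $Z^n_s=(\sigma_n\trans D_xu_n)(s,X^n_s)$, and $K^n_s=\int_t^s\mathcal P_nu_n(r,X^n_r)\,dr$ is nondecreasing. These are the hypotheses of Proposition \ref{P:Limit}, which concludes the proof.
\end{proof}

\begin{Corollary}
If $\check u$ is a strong-viscosity subsolution and $\hat u$ a strong-viscosity supersolution of \eqref{E:PDE}, then $\check u\le\hat u$. Hence generalized strong-viscosity solutions are unique.
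\end{Corollary}

\begin{proof}
We have $\check u(T,\cdot)\le g\le\hat u(T,\cdot)$. Apply Theorem \ref{T:Main} and Lemma \ref{L:Comparison}.
\end{proof}

\begin{Remark}
Equicontinuity in time was used only to ensure that $Y$ has regular paths. The definition in \cite{CR19} drops it, and the proof above applies to that definition whenever $Y$ is c\`adl\`ag. This proviso cannot be omitted: with zero data, smooth nonnegative nonincreasing functions of time are classical supersolutions, and they may converge to $1_{[0,T/2]}$.
\end{Remark}

\section{Path-dependent equations: existence and uniqueness}\label{S:Path}

This section plays no role in the proof of Theorem \ref{T:Main}. It gives short proofs of the functional It\^o formula and of the well-posedness results of \cite[Theorems 3.3 and 3.4]{CR14}, with the adjustments listed in Remark \ref{R:Conventions}. Here $d=1$.

\subsection{Setting}

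Let $\mathscr C$ be the set of pairs $(\gamma,a)$, where $a\in\R$ and $\gamma$ is continuous on $[-T,0[$ with a finite limit $\gamma(0^-)$. Convergence in $\mathscr C$ means convergence of $a$ together with bounded, locally uniform convergence of $\gamma$. We identify $\eta\in C([-T,0])$ with $(\eta_{|[-T,0[},\eta(0))$.

Let $I=[0,T[$ or $[0,T]$. A function $\Uc$ on $I\times C([-T,0])$ is \emph{of class $C^{1,2}$} if it has an extension $\tilde u$ to $I\times\mathscr C$ with two properties. First, $\tilde u$, $\partial_t\tilde u$, $D^V\tilde u:=\partial_a\tilde u$, and $D^{VV}\tilde u:=\partial^2_a\tilde u$ are continuous. Second, the limit
\[
D^H\tilde u(t,\gamma,a):=\lim_{\eps\to0^+}\frac{\tilde u(t,\gamma,a)-\tilde u(t,\gamma(\cdot-\eps),a)}{\eps}
\]
exists, and $(t,\eps,a)\mapsto D^H\tilde u(t,\gamma(\cdot-\eps),a)$ is continuous on $I\times[0,\infty[\times\R$. In the shift, any bounded continuous prolongation of $\gamma$ to the left of $-T$ is allowed, and the limit must not depend on it. The equation is
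\begin{equation}\label{E:PPDE}
\partial_t\Uc+D^H\Uc+\tfrac12D^{VV}\Uc+F(t,\eta,\Uc,D^V\Uc)=0,\qquad\Uc(T,\cdot)=G .
\end{equation}
A \emph{classical solution} is continuous on $[0,T]\times C([-T,0])$, is of class $C^{1,2}$ for $t<T$, and satisfies \eqref{E:PPDE} on continuous paths.

\begin{Definition}
We call $\Uc$ a \textbf{strong-viscosity solution} of \eqref{E:PPDE} if $(\Uc,G,F)$ is the pointwise limit of a sequence $(\Uc_n,G_n,F_n)_n$, equicontinuous on compact sets, where $\Uc_n$ is a classical solution with data $(G_n,F_n)$, $F_n$ is $C$-Lipschitz in $(y,z)$, and
\[
|\Uc_n(t,\eta)|+|G_n(\eta)|+|F_n(t,\eta,0,0)|\le C(1+\|\eta\|_\infty^m),
\]
with $C,m$ independent of $n$.
\end{Definition}

Given $(t,\eta)$, set $X_r=\eta((r-t)\vee(-T))$ for $r\le t$ and $X_r=\eta(0)+W_r-W_t$ for $r\ge t$. We denote by $\W^{t,\eta}_s=(X_{s+x})_{x\in[-T,0]}$ its window at time $s$.

\begin{Remark}\label{R:Conventions}
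We depart from the wording of \cite{CR14} in four places. The sign of $F$ is the one that matches the BSDE written there. The limit $\gamma(0^-)$ is required to exist, since it enters the horizontal derivative of cylindrical functionals. Equicontinuity is imposed on compact rather than bounded sets. The prolongation of $\gamma$ is arbitrary rather than fixed.

The example $F=0$, $G(\eta)=\eta(-T)$ explains the last two choices. The intended solution $\E[G(\W_T^{t,\eta})]=\eta(-t)$ is not uniformly continuous on bounded sets. If only the constant prolongation were used, $\eta(-T)$ would be a second solution.
\end{Remark}

\subsection{Functional It\^o's formula}

Let $X$ be a process on $\R$ with bounded continuous paths, constant after $T$, and let $\X_s=(X_{s+x})_{x\in[-T,0]}$. Write $\Delta_r=X_{r+\eps}-X_r$. Assume that, for every $s\in[t,T]$, $\frac1\eps\int_t^s\Delta_r^2\,dr\to[X]_s$ in probability as $\eps\to0^+$, where $[X]$ is continuous. The forward integral $\int_t^sH\,d^-X$ is the limit in probability of $\frac1\eps\int_t^sH_r\Delta_r\,dr$. For Brownian $X$ and continuous adapted $H$ it equals the It\^o integral \cite{RV}.

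\begin{Proposition}\label{P:Ito}
If $\Uc$ is of class $C^{1,2}$, then, for $s\in I$ with $s\ge t$,
\begin{align*}
\Uc(s,\X_s)=\Uc(t,\X_t)&+\int_t^s(\partial_t\Uc+D^H\Uc)(r,\X_r)\,dr\\
&+\int_t^sD^V\Uc(r,\X_r)\,d^-X_r+\frac12\int_t^sD^{VV}\Uc(r,\X_r)\,d[X]_r .
\end{align*}
\end{Proposition}

\begin{proof}
Fix $\omega$ and put $\gamma(x)=X_{T+x}$ for $x<0$. The past of every window is a shift of this one function, so
\[
\Uc(r,\X_r)=\Phi(r,X_r),\qquad\text{where }\Phi(r,a):=\tilde u\big(r,\gamma(\cdot-(T-r)),a\big).
\]
A continuous function with a continuous right derivative is $C^1$. Applying this to the shift parameter, we get $\Phi\in C^{1,2}(I\times\R)$ and $\partial_r\Phi=\partial_t\tilde u+D^H\tilde u$. With $r'=(r+\eps)\wedge T$, Taylor's formula gives, uniformly in $r\in[t,s]$,
\[
\Phi(r',X_{r'})-\Phi(r,X_r)=\big((r'-r)\partial_r\Phi+\Delta_r\partial_a\Phi+\tfrac12\Delta_r^2\partial_a^2\Phi\big)(r,X_r)+o(1)(\eps+\Delta_r^2).
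\]
Divide by $\eps$ and integrate over $[t,s]$. By diagonal extraction, every sequence $\eps\to0^+$ has a subsequence along which $\Delta_r^2\,dr/\eps\to d[X]_r$ weakly on $[t,s]$, almost surely. Along it, every term except the one containing $\partial_a\Phi$ converges to its counterpart in the statement, and the remainder vanishes. Hence that term converges too, which proves the formula and the existence of the forward integral.
\end{proof}

When $X$ is constant before time $0$, as in \cite[Theorems 2.2 and 2.3]{CR14}, this proof uses only the constant prolongation.

\subsection{Well-posedness}

Existence is obtained by cylindrical approximation, as in \cite{CR14,CR22}. We use a single Gaussian smoothing in place of the Fej\'er sums, Malliavin integration by parts, and diagonal argument of \cite{CR14}.

\begin{Theorem}
{\rm(1)} If $\Uc$ is a strong-viscosity solution of \eqref{E:PPDE}, then $Y_s=\Uc(s,\W^{t,\eta}_s)$ satisfies \eqref{E:BSDE} for some $Z\in\Hb^2$, with $K=0$, $Y_T=G(\W_T^{t,\eta})$, and generator $F(s,\W^{t,\eta}_s,y,z)$. There is at most one strong-viscosity solution.

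{\rm(2)} If $F=0$ and $G$ is continuous with polynomial growth, then $\Uc(t,\eta)=\E[G(\W^{t,\eta}_T)]$ is a strong-viscosity solution.
\end{Theorem}

\begin{proof}
(1) By Proposition \ref{P:Ito}, $Y^n_s=\Uc_n(s,\W^{t,\eta}_s)$ and $Z^n_s=D^V\Uc_n(s,\W^{t,\eta}_s)$ satisfy \eqref{E:Forward} with $K^n=0$ and generator $F_n(s,\W^{t,\eta}_s,y,z)$. The function $\Uc$ is continuous by equicontinuity. Polynomial growth and pointwise convergence give the other hypotheses of Proposition \ref{P:Limit}. Each $K_s$ is the weak limit of $K^n_s=0$, so $K=0$. Uniqueness follows from Lemma \ref{L:Comparison}.

(2) \emph{Step 1. The approximation.} For $0\le i\le n$, let $\rho_i$ be a smooth probability density on $\R$ with compact support in $]0,T[$, within distance $T/n$ of $iT/n$. Put $\rho=(\rho_0,\dots,\rho_n)$, $\varphi(t)=\int_t^T\rho(r)\,dr$, and
\[
\ell(t,\gamma,a)=a\varphi(t)+\int_{-\infty}^0\rho(x+t)\gamma(x)\,dx\ \in\R^{n+1}.
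\]
Only the values of $\gamma$ on $]-t,0[$ matter here. For $z\in\R^{n+1}$, let $\Pi z$ be the piecewise linear path with value $z_i$ at $iT/n-T$. The linear operators $P_n\eta=\Pi\ell(T,\eta)$ are contractions of $C([-T,0])$, and $P_n\eta\to\eta$ by uniform continuity of $\eta$. With $N$ a standard Gaussian vector in $\R^{n+1}$ independent of $W$, define
\[
\Uc_n(t,\eta)=\E\big[G(P_n\W^{t,\eta}_T+\Pi N/n)\big],\qquad G_n=\Uc_n(T,\cdot),\qquad F_n=0 .
\]
We have $\|\Pi N/n\|_\infty\le|N|/n\to0$ in every $L^p$, $p<\infty$. In particular, the $\Uc_n$ have uniform polynomial growth. The map $(t,\eta)\mapsto\W_T^{t,\eta}$ is pathwise continuous, so $\Uc_n$ and $\Uc$ are continuous. If $n\to\infty$ and $(t',\eta')\to(t,\eta)$, then $P_n\W_T^{t',\eta'}+\Pi N/n\to\W_T^{t,\eta}$ in probability, with bounded moments. Thus $\Uc_n(t',\eta')\to\Uc(t,\eta)$. Hence $\Uc_n\to\Uc$ uniformly on compact sets, and the sequence is equicontinuous on them.

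\emph{Step 2. $\Uc_n$ is a classical solution.} Integration by parts gives $\ell(T,\W^{t,\eta}_T)=\ell(t,\eta)+\int_t^T\varphi\,dW$. Therefore $\Uc_n(t,\eta)=\Psi(t,\ell(t,\eta))$, where $\Psi(t,\cdot)$ is the convolution of $G\circ\Pi$ with the centred Gaussian density of covariance $n^{-2}\mathrm{Id}+\int_t^T\varphi\varphi\trans dr$. This matrix is positive definite, so $\Psi$ is smooth on $[0,T]\times\R^{n+1}$. Differentiating the density, we find
\[
\partial_t\Psi+\tfrac12\varphi\trans(D^2\Psi)\varphi=0 .
\]
Next, $D^V\ell=\varphi(t)$ and $D^{VV}\ell=0$. Using $\ell(t,\gamma(\cdot-\eps),a)=a\varphi(t)+\int_{-\infty}^{-\eps}\rho(x+\eps+t)\gamma(x)\,dx$, we also get
\[
\partial_t\ell=-a\rho(t)+\int_{-\infty}^0\rho'(x+t)\gamma(x)\,dx,\qquad
D^H\ell=\gamma(0^-)\rho(t)-\int_{-\infty}^0\rho'(x+t)\gamma(x)\,dx .
\]
These formulae show that $\ell$ is of class $C^{1,2}$, and that $\partial_t\ell+D^H\ell=0$ on continuous paths. By the chain rule, $\Uc_n$ is of class $C^{1,2}$ and $\partial_t\Uc_n+D^H\Uc_n+\frac12D^{VV}\Uc_n=0$.
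\end{proof}

\appendix
\section*{Appendix}

Throughout the appendix $t<T$ is fixed, and all generators have the same Lipschitz constant $C$.

\section{An estimate for supersolutions}\label{A:Estimate}

\begin{Lemma}\label{L:Estimate}
Let $F$ be a generator and $Y$ a continuous adapted process on $[t,T]$ with
\[
M:=\E\Big[\sup_s|Y_s|^2+\int_t^T|F(s,0,0)|^2ds\Big]<\infty .
\]
Suppose that
\begin{equation}\label{E:Forward}
Y_s=Y_t-\int_t^sF(r,Y_r,Z_r)\,dr-K_s+\int_t^sZ_r\cdot dW_r,\qquad t\le s<T,
\end{equation}
where $Z$ is predictable with $\int_t^s|Z_r|^2dr<\infty$ a.s.\ for $s<T$, and $K$ is continuous, adapted, and nondecreasing. Then $K$ extends continuously to $T$, \eqref{E:Forward} holds on $[t,T]$, and
\[
\|Z\|^2_{L^2(\mu)}+\|F(\cdot,Y,Z)\|^2_{L^2(\mu)}+\E K_T^2\le cM,
\]
where $c$ depends only on $C$ and $T$.
\end{Lemma}

\begin{proof}
Let $\xi=\sup_s|Y_s|$, $S_s=\max_{t\le r\le s}Y_r$, and $R=S-Y$. Then $R_t=0$, $0\le R\le2\xi$, and
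\[
d(R^2)=2R\,F(s,Y,Z)\,ds+2R\,d(S+K)-2R\,Z\cdot dW+|Z|^2ds .
\]
The term $2R\,d(S+K)$ is nonnegative and can be dropped. Stop at
\[
\tau_j=\inf\Big\{s\ge t:\int_t^s|Z_r|^2dr\ge j\Big\}\wedge\Big(T-\frac{T-t}{j}\Big).
\]
The stopped integral $\int RZ\cdot dW$ has bracket at most $4j\xi^2$, so it is a martingale. Using $4C\xi|Z|\le8C^2\xi^2+\frac12|Z|^2$, we obtain
\begin{align*}
\E\int_t^{\tau_j}|Z_s|^2ds&\le4\E\xi^2+4\E\int_t^{\tau_j}\xi\big(|F(s,0,0)|+C\xi+C|Z_s|\big)ds\\
&\le cM+\frac12\E\int_t^{\tau_j}|Z_s|^2ds .
\end{align*}
Absorbing the last term and letting $j\to\infty$ gives the bound on $Z$. The bound on $F(\cdot,Y,Z)$ follows from the Lipschitz property. Solving \eqref{E:Forward} for $K_s$ gives the extension of $K$ and its bound.
\end{proof}

\section{Passing to the limit in BSDEs}\label{A:Limit}

We use the following elementary fact about finite measure spaces.
\begin{itemize}
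\item[$(\ast)$] If a sequence is bounded in $L^2$ and converges in measure, then its limit is in $L^2$, and it converges strongly in $L^q$ for $1\le q<2$ and weakly in $L^2$.
\end{itemize}
The three assertions follow respectively from Fatou's lemma, uniform integrability, and the density of bounded functions in $L^2$. The next result contains \cite[Proposition C.1]{CR14}. It needs neither continuity of $Y$ nor a moment of order greater than two.

\begin{Proposition}\label{P:Limit}
Let $(F_n,Y^n,Z^n,K^n)$ satisfy the hypotheses of Lemma \ref{L:Estimate}, with $M$ bounded in $n$. Let $F$ be a generator and $Y\in\Sb^2$. Suppose that $Y^n_s\to Y_s$ in probability for every $s$, and that, for every $(y,z)$, $F_n(s,y,z)\to F(s,y,z)$ in probability for a.e.\ $s$. Then there is a unique $(Z,K)\in\Hb^2\times\A^{+,2}$ satisfying \eqref{E:BSDE}.

Moreover, $Z^n\to Z$ in $L^q(\mu)$ for $1\le q<2$ and weakly in $L^2(\mu)$. If $\tau$ is a stopping time in $[t,T]$ with $Y^n_\tau\to Y_\tau$ in probability, then $K^n_\tau\to K_\tau$ weakly in $L^2(\P)$.
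\end{Proposition}

\begin{proof}
Write $H^n=F_n(\cdot,Y^n,Z^n)$. By Lemma \ref{L:Estimate}, $Z^n$ and $H^n$ are bounded in $L^2(\mu)$, and $K^n_T$ is bounded in $L^2(\P)$. By Fubini's theorem, $Y^n\to Y$ and $F_n(\cdot,y,z)\to F(\cdot,y,z)$ in $\mu$-measure.

\smallskip
\emph{Step 1. Convergence of $Z^n$.} The difference $U=Y^n-Y^k$ satisfies $dU=dA+(Z^n-Z^k)\cdot dW$, where the total variation of $A$ satisfies
\[
\mathrm{Var}(A)\le\int_t^T(|H^n_s|+|H^k_s|)\,ds+K^n_T+K^k_T .
\]
The convex function $\theta(y)=\sqrt{\eps^2+y^2}$ has $|\theta'|\le1$, and $\theta''(y)=\eps^2(\eps^2+y^2)^{-3/2}\ge1/(3\eps)$ for $|y|\le\eps$. Taking expectations in It\^o's formula for $\theta(U)$, we get
\begin{align*}
\frac1{6\eps}\int_{\{|U|\le\eps\}}|Z^n-Z^k|^2d\mu&\le\E\Big[\theta(U_T)-\theta(U_t)-\int_t^T\theta'(U_s)\,dA_s\Big]\\
&\le\E\big[|U_T-U_t|+\mathrm{Var}(A)\big]\le c,
\end{align*}
with $c$ independent of $n,k,\eps$. This is \eqref{E:Key}. By Chebyshev's inequality, for every $\delta>0$,
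\[
\mu(|Z^n-Z^k|>\delta)\le\mu(|Y^n-Y^k|>\eps)+6c\,\eps/\delta^2 .
\]
Letting $n,k\to\infty$ and then $\eps\to0^+$, we see that $(Z^n)_n$ is Cauchy in measure. Let $Z$ be its predictable limit. By $(\ast)$, $Z\in\Hb^2$ and $Z^n$ converges as stated.

\smallskip
\emph{Step 2. Convergence of the generators.} Put $V^n=(Y^n,Z^n)$, $V=(Y,Z)$, $H=F(\cdot,V)$, and $|(y,z)|=|y|+|z|$. For every measurable $V'$ taking finitely many values,
\[
|H^n-H|\le C|V^n-V|+|F_n(\cdot,V')-F(\cdot,V')|+2C|V'-V| .
\]
The first two terms tend to zero in measure. The third is arbitrarily small in measure for a suitable $V'$. Thus $H^n\to H$ in measure, and weakly in $L^2(\mu)$ by $(\ast)$.

\smallskip
\emph{Step 3. The process $K$.} Define
\[
K_s:=Y_t-Y_s-\int_t^sH_r\,dr+\int_t^sZ_r\cdot dW_r .
\]
Then $K\in\Sb^2$, $K_t=0$, and \eqref{E:BSDE} holds. The process $K^n$ is given by the same formula in terms of $(Y^n,H^n,Z^n)$. For $\tau$ as in the statement, $Y^n_t\to Y_t$ and $Y^n_\tau\to Y_\tau$ weakly in $L^2(\P)$ by $(\ast)$. The two integrals up to $\tau$ are bounded linear maps of their integrands into $L^2(\P)$, so they preserve weak convergence. Hence $K^n_\tau\to K_\tau$ weakly. In particular, for deterministic $r\le s$ and $B=\{K_s<K_r\}$,
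\[
\E[1_B(K_s-K_r)]=\lim_{n\to\infty}\E[1_B(K^n_s-K^n_r)]\ge0 ,
\]
so $\P(B)=0$. Since $K$ is right-continuous, it is nondecreasing.

Finally, if $(Z',K')$ is another such pair, the continuous martingale $\int_t^\cdot(Z-Z')\cdot dW$ has finite variation. So $Z=Z'$ $\mu$-a.e., and then $K=K'$.
\end{proof}

\section{Comparison for BSDEs}\label{A:Comparison}

The argument below is standard, see for instance \cite{EKPPQ}. It is not used for Theorem \ref{T:Main}.

\begin{Lemma}\label{L:Comparison}
Let $(\check Y,\check Z,\check K)$ be a BSDE subsolution and $(\hat Y,\hat Z,\hat K)$ a BSDE supersolution for the same generator, with $\check Y,\hat Y$ continuous and $\check Y_T\le\hat Y_T$. Then $\check Y\le\hat Y$.
\end{Lemma}

\begin{proof}
Put $U=\check Y-\hat Y$ and $\zeta=\check Z-\hat Z$. It\^o's formula applies to $(y^+)^2$, with second derivative $2\cdot1_{\{y>0\}}$, see \cite[Chapter VI]{RY}. Since $U_T^+=0$ and $U^+d(\check K+\hat K)\ge0$,
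\[
\E(U_s^+)^2+\E\int_s^T1_{\{U_r>0\}}|\zeta_r|^2dr\le2C\,\E\int_s^TU_r^+(U_r^++|\zeta_r|)\,dr .
\]
As $2CU^+|\zeta|\le C^2(U^+)^2+1_{\{U>0\}}|\zeta|^2$, we get $\E(U_s^+)^2\le(2C+C^2)\int_s^T\E(U_r^+)^2dr$. Gronwall's lemma gives $U^+=0$.
\end{proof}

\end{document}
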